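\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\F}{\mathbb{F}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\fqc}{\overline{\mathbb{F}}_q}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal D}
\newcommand{\xx}{\mathcal X}
\DeclareMathOperator{\divi}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Multi-Frobenius bounds for the number of points\\ on curves over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arakelian and Borges used two Frobenius maps to bound the numbers of points of a curve over several extensions of $\fq$. This paper extends their theorem to any number of Frobenius maps, each with an osculating space of any dimension. It also enlarges their coefficients and removes their hypotheses. In the classical case, the result strengthens the inequalities behind the bounds of Weil, Ihara and Oesterl\'e. Bounds that involve no order-sequence are then derived. In particular, over a prime field the classical St\"ohr-Voloch bound holds for every linear series, Frobenius classical or not.
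\end{abstract}

\section{Introduction}

Upper bounds for the number of rational points on a curve over a finite field are a basic tool in coding theory, in finite geometry and in the study of exponential sums. Most of them come either from the zeta function of the curve or from one of its projective models.

Fix a nonsingular, geometrically irreducible projective curve $\xx$ of genus $g$ over a field $\fq$ of characteristic $p$, and put $N_r=\#\xx(\F_{q^r})$. By Weil's theorem,
\begin{equation}\label{weil}
N_r=q^r+1-\sum_{j=1}^g(\alpha_j^r+\overline{\alpha}_j^{\,r}),\qquad |\alpha_j|=\sqrt q .
\end{equation}
The bounds of Weil, Ihara and Oesterl\'e all rest on the inequality $\sum_j|k(\alpha_j)|^2\geq 0$ for suitable polynomials $k$; see \cite{HP}, and \cite{HMP} for recent refinements. St\"ohr and Voloch \cite{SV} start instead from a linear series $\D$ of dimension $n$ and degree $d$. When $\xx$ is Frobenius classical with respect to $\D$, their bound reads
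\begin{equation}\label{sv}
nN_1\leq n(n-1)(g-1)+(q+n)d .
\end{equation}

Arakelian and Borges \cite[Theorem 4.4]{AB} brought a second Frobenius map into this method. For coprime $m>u\geq1$ and $\D$ defined over $\fq$, they construct a sequence $(\kappa_0,\ldots,\kappa_{n-2})$ and a divisor $T_{u,m}$. Assuming $\kappa_0=0$, they prove
\begin{multline}\label{ab}
c_1N_1+c_u(N_u-N_1)+c_m(N_m-N_1)+c_{m-u}(N_{m-u}-N_1)\\
\leq(2g-2)\sum_{i=0}^{n-2}\kappa_i+(q^m+q^u+n-1)d .
\end{multline}
Here $c_r$ is the least weight in $T_{u,m}$ of an $\F_{q^r}$-rational point. They show that $c_{m-u}\geq q^u$ and $c_1\geq q^u+(n-1)\epsilon_2$, where $(\epsilon_i)$ is the order-sequence of $\D$. Matrices with more Frobenius rows were later used by Arakelian \cite{Ar} to study dual curves, but we know of no later improvement of \eqref{ab}.

The idea of this paper is to test $\D$ against the divisors $\sum k_i\Phi^i(P)$, where $\Phi$ is the Frobenius map and $k=\sum k_i\tau^i$ is any polynomial with non-negative integer coefficients and $k(1)=n+1$. The $n+1$ conditions are imposed one at a time, and each step gives its own inequality. The main result, Theorem \ref{main}, holds for every $\D$ and every $k$. It implies that
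\begin{equation}\label{intro-main}
\sum_{i<j}k_ik_jq^iN_{j-i}\leq(2g-2)\sum_{a=0}^nq^{w_a}\eta_a+k(q)\,d ,
\end{equation}
where $k=\sum_a\tau^{w_a}$ and the integers $\eta_a\leq\epsilon_a$ generalize the Frobenius orders. The setting of \cite{SV} is $k=n+\tau$, and that of \cite{AB} is $k=n-1+\tau^u+\tau^m$. There are three main consequences.

First, \eqref{ab} itself improves (Corollary \ref{two}). Coprimality, the condition $\kappa_0=0$ and the rationality of $\D$ are not needed, and one always has
\[
c_u\geq\mu_J+n-1-J\geq n-1,\qquad c_m\geq\nu_I+n-1-I\geq n-1 .
\]
Here $\nu_I$ and $\mu_J$ are the $\F_{q^u}$- and $\F_{q^m}$-Frobenius orders missing from $(\kappa_i)$.

Second, in the classical case \eqref{intro-main} is equivalent to
\begin{equation}\label{eigen}
\sum_{j=1}^g|k(\alpha_j)|^2\geq(g+n-d)\,k(q)
\end{equation}
(Corollary \ref{classical}). This case occurs for all $k$ at once if $\epsilon_n<p$. When $d<n+g$, the inequality is stronger than the positivity recalled above.

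Third, one can ask whether classicality is needed at all. For two Frobenius maps and $n\geq 3$ it is, but we prove that every linear series with $n\geq2$ satisfies
\begin{equation}\label{allq}
(q+n-1)N_1+N_2\leq(n-1)(n-2)(g-1)+(q^2+q+n-1)d ,
\end{equation}
and that no larger constant can serve as the coefficient of $N_2$. The case $n=2$ is contained in \cite[Corollary 4.7]{AB}. If $q$ is prime, the coefficient of $N_1$ can be raised to $q+2n-3$, and \emph{the bound \eqref{sv} holds for every linear series} (Theorem \ref{prime}). We know no previous proof of \eqref{sv} over $\F_p$ that does without a condition forcing classicality, such as $d<p$.

Testing a correspondence against a linear series goes back to Castelnuovo (see \cite{Ka}). The numbers $q^iN_{j-i}$ are the intersection numbers of graphs of Frobenius maps that are used in \cite{HP}. Our proofs, however, need only local expansions.

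Section 2 collects preliminary results. Section 3 constructs the divisor and gives a criterion for classicality. Section 4 estimates the weights and proves the main theorem. Section 5 treats the bounds without classicality assumptions, and Section 6 gives examples of sharpness.

\medskip
\noindent\textbf{Notation}
\begin{itemize}
\item Points and divisors are taken over $\fqc$, and $K=\fqc(\xx)$. The valuation at $P$ is $v_P$.
\item $\Phi:\xx\to\xx$ is the $\fq$-Frobenius morphism. For $f\in K$ we write $f^{[i]}=f\circ\Phi^i$, so that $f^{[i]}=f^{q^i}$ when $f\in\fq(\xx)$.
\item $Z_r$ is the sum of the points of $\xx(\F_{q^r})$, a divisor of degree $N_r$.
\item $D_t^{(b)}$ is the $b$-th Hasse derivative with respect to a separating variable $t$.
\item $\N[\tau]$ is the set of polynomials $k=\sum k_i\tau^i$ with non-negative integer coefficients. We put $\sigma_r=\tau+\cdots+\tau^r$ and $\sigma_0=0$.
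\end{itemize}

\section{Preliminary results}

Throughout, $\D\subseteq|E|$ is a linear series of dimension $n\geq1$ and degree $d$, given by $\fqc$-linearly independent functions $f_0,\ldots,f_n\in\mathcal L(E)$. It may have base points, and it need not be defined over $\fq$. Put $\phi=(f_0,\ldots,f_n)\in K^{n+1}$.

We recall the following facts from \cite[\S1]{SV}. There are exactly $n+1$ integers $b$ for which $D_t^{(b)}\phi$ is not a $K$-linear combination of the lower derivatives of $\phi$. They are the orders $\epsilon_0<\cdots<\epsilon_n$. The multiplicities $j_0<\cdots<j_n$ of a point $P$ in the members of $\D$ are the $(\D,P)$-orders, and they satisfy $\epsilon_a\leq j_a\leq d$. For $\gamma\in K^*$ and another separating variable $x$,
\begin{equation}\label{change}
D_x^{(b)}(\gamma\phi)\equiv\gamma\Big(\frac{dt}{dx}\Big)^bD_t^{(b)}\phi \quad\text{modulo the span of } \phi,\ldots,D_t^{(b-1)}\phi .
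\end{equation}

The map $f\mapsto f^{[i]}$ is an $\fqc$-linear isomorphism of $K$ onto $K^{q^i}$. We apply it to vectors coordinatewise. For a subspace $U\subseteq K^{n+1}$, let $U^{[i]}$ be the $K$-span of its image; it has the same dimension as $U$. The next lemma is the usual argument for Moore determinants.

\begin{lem}\label{moore}
Let $U$ be a proper subspace of $K^{n+1}$ containing $\phi$. Then $U^{[1]}\not\subseteq U$, and
\[
\dim\big(U+U^{[1]}+\cdots+U^{[j]}\big)\geq\min\{n+1,\dim U+j\}\quad\text{for all } j\geq0 .
\]
\end{lem}

\begin{proof}
If $U^{[1]}\subseteq U$, the two spaces are equal, so the entries of the reduced echelon basis of $U$ satisfy $f^{[1]}=f$. Comparing degrees shows that these entries are constant. Then $\phi$ lies in a hyperplane with constant coefficients, a contradiction. The inequality follows by applying the first assertion to each partial sum.
\end{proof}

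For a nonzero vector $\omega$ with coordinates in $K$, let $v_P(\omega)$ be the least valuation of a coordinate, and put $\divi(\omega)=\sum v_P(\omega)P$. The \emph{height} of a subspace $W\subseteq K^{n+1}$ is
\[
h(W)=-\deg\divi(\omega),
\]
where $\omega$ is the exterior product of a basis of $W$ (with $\omega=1$ if $W=0$). It does not change when $\omega$ is rescaled. Making one coordinate equal to $1$ shows that $h(W)\geq0$.

For $k\in\N[\tau]$ define
\[
\Psi(k)=\sum_ik_iq^i\big(d+(k_i-1)(g-1)\big)-\sum_{i<j}k_ik_jq^iN_{j-i}.
\]
This number depends on $\D$ only through $d$, and it satisfies
\begin{equation}\label{incr}
\Psi(k+\tau^i)-\Psi(k)=q^i\big(d+k_i(2g-2)\big)-\sum_{j\neq i}k_jq^{\min(i,j)}N_{|i-j|}.
\end{equation}

\begin{lem}\label{zeta}
\begin{enumerate}[\rm(i)]
\item If $k(1)=n+1$, then $\Psi(k)=\sum_j|k(\alpha_j)|^2-(g+n-d)k(q)$.
\item If $k(1)=n+1$ and $\Psi(k)<0$, then $2n\leq d\leq2g-2$.
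\item If $g\geq4$, then $N_1\leq qg+2$.
\end{enumerate}
\end{lem}

\begin{proof}
For any $k\in\N[\tau]$, expanding and using \eqref{weil} gives
\begin{equation}\label{expand}
\sum_j|k(\alpha_j)|^2=\sum_ik_iq^i\big(gk_i+k(1)-k_i\big)-\sum_{i<j}k_ik_jq^iN_{j-i},
\end{equation}
and (i) follows. In (ii), we get $d<n+g$ from (i). Hence $E$ is special, and Clifford's theorem applies. For (iii), take $k=q+q\tau+\tau^2$ in \eqref{expand}. Since $N_2\geq N_1$,
\[
(2q+1)N_1\leq(q^2+2q)g+3q^2+2q+1=(2q+1)(qg+2)-(q-1)(qg-3q-1).\qedhere
\]
\end{proof}

\section{The multi-Frobenius divisor}

Put $\phi_{i,b}=(D_t^{(b)}\phi)^{[i]}$. For $k\in\N[\tau]$, let $W(k)$ be the $K$-span of the vectors $\phi_{i,b}$ with $b<k_i$. Geometrically, this is the span of the divisor $\sum k_i\Phi^i(P)$ for a generic point $P$. Note that $W(\tau k)=W(k)^{[1]}$.

We call $k$ \emph{free} if $\dim W(k)=k(1)$. Decreasing the coefficients of a free polynomial leaves it free. If $k$ is free and $k(1)=n+1$, we say that $\xx$ is \emph{$k$-Frobenius classical} with respect to $\D$. For $k=n+\tau$ and $k=n-1+\tau^u+\tau^m$, these are the notions of \cite{SV} and \cite{AB}.

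For a proper subspace $W\subset K^{n+1}$ and $i\geq0$, put
\[
e_i(W)=\min\{b\ |\ \phi_{i,b}\notin W\}.
\]
The vectors $\phi_{i,\epsilon_0},\ldots,\phi_{i,\epsilon_n}$ are independent, so $e_i(W)\leq\epsilon_{\dim W}$. With $e=e_i(W)$ and $\omega$ the exterior product of a basis of $W$, define
\[
\Delta_i(W)=\divi(\omega\wedge\phi_{i,e})-\divi(\omega)+(\Phi^i)^*\big(E+e\divi(dt)\big).
\]

Suppose that $(\phi,E,t)$ is replaced by $(\gamma\phi,E-\divi\gamma,x)$. By \eqref{change}, the spaces $W(k)$ and the integers $e_i(W)$ do not change, and $\omega\wedge\phi_{i,e}$ is multiplied by $(\gamma(dt/dx)^e)^{[i]}$. The last term of $\Delta_i(W)$ compensates for this factor, so $\Delta_i(W)$ does not change either. All these constructions also commute with the action of $GL_{n+1}(\fqc)$.

\begin{defi}
Let $w=(w_0,\ldots,w_n)$ be any sequence of non-negative integers. Its \emph{type} is $k=\sum_a\tau^{w_a}$. Starting from $W_0=0$, put
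\[
\eta_a=e_{w_a}(W_a),\qquad W_{a+1}=W_a+K\phi_{w_a,\eta_a}\qquad(0\leq a\leq n).
\]
We call $(\eta_0,\ldots,\eta_n)$ the \emph{$w$-Frobenius order-sequence} of $\D$, and $T_w=\sum_a\Delta_{w_a}(W_a)$ its \emph{$w$-Frobenius divisor}.
\end{defi}

Let $\mathcal A_w\neq0$ be the determinant with rows $\phi_{w_a,\eta_a}$. The sum defining $T_w$ telescopes:
\begin{equation}\label{Tw}
T_w=\divi(\mathcal A_w)+\sum_{a=0}^n(\Phi^{w_a})^*\big(E+\eta_a\divi(dt)\big).
\end{equation}
Hence
\begin{equation}\label{degT}
\deg T_w=(2g-2)\sum_{a=0}^nq^{w_a}\eta_a+k(q)\,d .
\end{equation}
We have $\eta_a\leq\epsilon_a$. A step with $w_b=j$ increases $e_j$, so
\begin{equation}\label{count}
e_j(W_a)\geq\#\{b<a\ |\ w_b=j\}.
\end{equation}
If $k$ is free, induction on $a$ gives $\eta_a=\#\{b<a\ |\ w_b=w_a\}$.

The following extends \cite[Theorem 3.7]{AB} and the last assertion of \cite[Lemma 3.4(b)]{Ar}.

\begin{prop}\label{jump}
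If $W=W(k)$ is a proper subspace and $W(k+1)=W$, then $e_0(W)$ is a positive multiple of $p$.
\end{prop}

\begin{proof}
The derivation $D_t^{(1)}$ kills $\phi_{i,b}$ for $i\geq1$, and it sends $\phi_{0,b}$ to $(b+1)\phi_{0,b+1}$. Thus it maps $W(k)$ into $W(k+1)=W$. Let $e=e_0(W)$, so that $e\geq k_0+1$. Since $\phi_{0,e-1}\in W$, we get $e\,\phi_{0,e}\in W$. Therefore $p\mid e$.
\end{proof}

\begin{cor}\label{criterion}
If $\epsilon_n<p$, then every $k\in\N[\tau]$ with $k(1)\leq n+1$ is free. This applies if $d<p$, and also if $\D$ is classical and $n<p$.
\end{cor}

\begin{proof}
Take a counterexample whose value at $1$ is least. After division by a power of $\tau$, it has the form $k+1$ with $k$ free. Then $W(k)=W(k+1)$ is proper, and $p\leq e_0(W(k))\leq\epsilon_n$, a contradiction.
\end{proof}

\section{Upper bounds for the number of rational points}

We begin with the weights produced by a single step.

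\begin{prop}\label{weights}
Let $W$ be a proper subspace of $K^{n+1}$, and write $e_j=e_j(W)$. Only finitely many $e_j$ are nonzero, and for each $i\geq0$,
\begin{equation}\label{local}
\Delta_i(W)\geq\sum_{j\neq i}e_jq^{\min(i,j)}Z_{|i-j|}.
\end{equation}
Consequently,
\begin{equation}\label{step}
0\leq h(W+K\phi_{i,e_i})\leq h(W)+q^i\big(d+e_i(2g-2)\big)-\sum_{j\neq i}e_jq^{\min(i,j)}N_{|i-j|}.
\end{equation}
\end{prop}

\begin{proof}
Fix $P\in\xx$ and put $Q=\Phi^i(P)$. For $j\neq i$, the point $P$ occurs in $Z_{|i-j|}$ exactly when $\Phi^j(P)=Q$. Let $S$ be any finite set of such indices $j$. We may assume that $v_Q(E)=0$ and that $t$ is a local parameter at $Q$.

Choose a basis of $\mathcal O_P^{n+1}$ whose first $\dim W$ vectors span $W$. Computing $\omega\wedge\phi_{i,e_i}$ in this basis gives
\[
v_P(\Delta_i(W))=\min_z v_P(z\cdot\phi_{i,e_i}),
\]
where $z$ runs over the vectors of $\mathcal O_P^{n+1}$ orthogonal to $W$. Fix such a $z$.

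Write the expansion of $\phi$ at $Q$ as $F(t)$, with $F\in\fqc[[Y]]^{n+1}$. Let $R$ be the completion of $\mathcal O_P$, and consider
\[
G(Y)=z\cdot F(Y)\in R[[Y]].
\]
For $j\in S\cup\{i\}$, the element $t_j=t^{[j]}$ of $R$ has valuation $q^j$, and $\phi_{j,b}=(D_Y^{(b)}F)(t_j)$. Taylor's formula therefore reads
\[
G(Y)=\sum_{b\geq0}(z\cdot\phi_{j,b})(Y-t_j)^b .
\]
In particular, $(Y-t_j)^{e_j}$ divides $G$. The elements $Y-t_j$ are pairwise non-associate primes of the factorial ring $R[[Y]]$. Hence $G=H\prod_{j\in S\cup\{i\}}(Y-t_j)^{e_j}$ for some $H\in R[[Y]]$. The coefficient of $(Y-t_i)^{e_i}$ is then
\[
z\cdot\phi_{i,e_i}=H(t_i)\prod_{j\in S}(t_i-t_j)^{e_j},
\]
which has valuation at least $\sum_{j\in S}e_jq^{\min(i,j)}$.

This proves \eqref{local} with the sum restricted to any finite set of indices. Since $N_r>0$ for large $r$, only finitely many $e_j$ can be nonzero. Taking degrees gives \eqref{step}.
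\end{proof}

Rational points may have larger weight. The next proof adapts the method of \cite[Proposition 2.5]{SV} and \cite[Propositions 4.1 and 4.2]{AB}.

\begin{prop}\label{rational}
Suppose that $w_0>\cdots>w_s=\cdots=w_n=0$. Let $P\in\xx(\fq)$ have $(\D,P)$-orders $j_0,\ldots,j_n$. Then $\eta_a=0$ for $a<s$, $\eta_a\leq j_a-j_s$ for $a\geq s$, and
\[
v_P(T_w)\geq\sum_{a<s}q^{w_a}j_a+\sum_{a\geq s}(j_a-\eta_a)\geq\sum_{a<s}q^{w_a}j_a+(n+1-s)j_s .
\]
\end{prop}

\begin{proof}
Take a local parameter $t\in\fq(\xx)$ at $P$. We may assume that $v_P(E)=0$ and $f_b=t^{j_b}+\cdots$. For any non-negative integers $\rho_a$, the $b$-th coordinate of $\phi_{w_a,\rho_a}$ is
\[
\binom{j_b}{\rho_a}t^{q^{w_a}(j_b-\rho_a)}+\cdots .
\]
A permutation $\pi$ minimizes $\sum q^{w_a}j_{\pi(a)}$ if and only if it fixes $0,\ldots,s-1$. So, if $\rho_a=0$ for $a<s$, then
\begin{equation}\label{leading}
\det(\phi_{w_a,\rho_a})=\det\left(\binom{j_b}{\rho_a}\right)_{s\leq a,b\leq n}t^{\sum_aq^{w_a}(j_a-\rho_a)}+\cdots .
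\end{equation}

Take for $\rho_s<\cdots<\rho_n$ the orders of the morphism $(x^{j_s}:\cdots:x^{j_n})$ of $\PP^1$. Its Wronskian is nonzero, so the binomial determinant in \eqref{leading} is nonzero modulo $p$. Its orders at $x=0$ are the numbers $j_a-j_s$, so $\rho_a\leq j_a-j_s$.

The vectors $\phi_{w_a,\rho_a}$ are thus independent, and $\eta_a=0$ for $a<s$. For $a\geq s$, the space $W_a$ has dimension $a$ and contains $W_s$. It cannot contain all of $\phi_{0,\rho_s},\ldots,\phi_{0,\rho_a}$, so $\eta_a\leq\rho_a$. The estimate for $v_P(T_w)$ follows from \eqref{leading} with $\eta$ in place of $\rho$.
\end{proof}

\begin{thm}\label{main}
Let $\xx$ be a curve of genus $g$ over $\fq$, and let $\D$ be any linear series on $\xx$ of dimension $n$ and degree $d$. Let $w=(w_0,\ldots,w_n)$ be any sequence of non-negative integers, of type $k$. For $r\geq1$ put
\[
\beta_r=\sum_{a=0}^n\ \sum_{\substack{j\geq 0\\ |j-w_a|=r}}e_j(W_a)\,q^{\min(j,w_a)}.
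\]
Then $T_w\geq\sum_r\beta_rZ_r$, and
\begin{equation}\label{mainineq}
\sum_{i<j}k_ik_jq^iN_{j-i}\ \leq\ \sum_{r\geq1}\beta_rN_r\ \leq\ (2g-2)\sum_{a=0}^nq^{w_a}\eta_a+k(q)\,d .
\end{equation}
Moreover, if $w_0>\cdots>w_s=\cdots=w_n=0$, then each point of $\xx(\fq)$ has weight at least $\sum_{a<s}q^{w_a}\epsilon_a+(n+1-s)\epsilon_s$ in $T_w$.
\end{thm}

\begin{proof}
Summing \eqref{local} over the $n+1$ steps gives $T_w\geq\sum\beta_rZ_r$. With \eqref{degT}, this gives the second inequality. By \eqref{count}, every pair $b<a$ with $\{w_a,w_b\}=\{i,j\}$ and $i<j$ contributes $q^i$ to $\beta_{j-i}$. There are $k_ik_j$ such pairs, which gives the first inequality. The last assertion follows from Proposition \ref{rational}.
\end{proof}

We now specialize to two Frobenius maps. Let $n\geq2$, and let $m>u\geq1$ be arbitrary. For a subspace $U$, put
\[
O(U)=\{b\geq0\ |\ \phi_{0,b}\notin U+W(b)\}.
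\]
This set has $n+1-\dim U$ elements, and it shrinks as $U$ grows. The vectors $\phi^{[u]}$ and $\phi^{[m]}$ are independent, because $(f_1/f_0)^{[u]}$ and $(f_1/f_0)^{[m]}$ have different degrees. List in increasing order
\begin{gather*}
O(K\phi^{[u]})=\{\nu_0,\ldots,\nu_{n-1}\},\qquad O(K\phi^{[m]})=\{\mu_0,\ldots,\mu_{n-1}\},\\
O(K\phi^{[u]}+K\phi^{[m]})=\{\kappa_0,\ldots,\kappa_{n-2}\}=\{\nu_i\}\setminus\{\nu_I\}=\{\mu_i\}\setminus\{\mu_J\}.
\end{gather*}
For $w=(m,u,0,\ldots,0)$ we have $\eta=(0,0,\kappa_0,\ldots,\kappa_{n-2})$, and we write $T_{u,m}=T_w$. In the setting of \cite{AB}, these are the sequences and the divisor defined there. The gain below comes from taking the same rows in a better order.

\begin{cor}\label{two}
Put $A=\mu_J+n-1-J$, $B=\nu_I+n-1-I$ and $C=\max\{0,(n-1)\epsilon_2-A-B\}$. Then $T_{u,m}\geq CZ_1+AZ_u+BZ_m+q^uZ_{m-u}$. Hence
\[
CN_1+AN_u+BN_m+q^uN_{m-u}\leq(2g-2)\sum_{i=0}^{n-2}\kappa_i+(q^m+q^u+n-1)d .
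\]
\end{cor}

\begin{proof}
Let $x<y$ be the two orders $\epsilon_a$ that are not among the $\kappa_i$. Both $\nu_I$ and $\mu_J$ lie in $\{x,y\}$. If neither equals $x$, then $\phi^{[u]}$ and $\phi^{[m]}$ lie in $W(x+1)$. This forces $y\in\{\kappa_i\}$, a contradiction. The rest of the argument is symmetric in the two Frobenius maps, so assume that $\mu_J=x$. Then $J\leq I$. Consider the spaces $W_a$ attached to
\[
w'=(\underbrace{0,\ldots,0}_{J},u,\underbrace{0,\ldots,0}_{I-J},m,\underbrace{0,\ldots,0}_{n-1-I}).
\]

The first $J$ steps select the orders below $x$, namely $\kappa_0,\ldots,\kappa_{J-1}$, and $e_0(W_J)=\mu_J$. The rows of $\mathcal A_w$ are independent, so the next step adjoins $\phi^{[u]}$. The following $I-J$ steps select $\nu_i=\kappa_i$ for $J\leq i<I$, and $e_0(W_{I+1})=\nu_I$. The next step adjoins $\phi^{[m]}$, and the remaining ones select $\kappa_I,\ldots,\kappa_{n-2}$. Thus $T_{w'}=T_{u,m}$ by \eqref{Tw}.

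Apply Theorem \ref{main} to $w'$. The entry $u$ contributes $\mu_JZ_u$, and each of the $n-1-J$ zeros after it contributes $Z_u$. The entry $m$ contributes $\nu_IZ_m+q^uZ_{m-u}$, and each of the $n-1-I$ zeros after it also contributes $Z_m$. Finally, the last assertion of Theorem \ref{main}, applied to $w$, shows that rational points have weight at least $q^u+(n-1)\epsilon_2$.
\end{proof}

\begin{rem}
In the notation of \eqref{ab}, this gives $c_u\geq A$, $c_m\geq B$, $c_{m-u}\geq q^u$ and $c_1\geq q^u+\max\{A+B,(n-1)\epsilon_2\}$.

The nonclassical case treated in \cite[Proposition 4.10]{AB} has $\mu_J=\epsilon_J$ and $\nu_I=\epsilon_n$. The coefficients of $N_u$ and $N_m$ obtained there are $\epsilon_J$ and $\epsilon_n$, provided a binomial determinant is prime to $p$ at every point of $\xx(\F_{q^m})\setminus\xx(\fq)$. Corollary \ref{two} removes this condition and raises $\epsilon_J$ to $\epsilon_J+n-1-J$.
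\end{rem}

\begin{cor}\label{classical}
If $k$ is free, then $0\leq h(W(k))\leq\Psi(k)$. In particular, if $\xx$ is $k$-Frobenius classical with respect to $\D$, then
\begin{equation}\label{classineq}
\sum_{i<j}k_ik_jq^iN_{j-i}\leq(g-1)\sum_ik_i(k_i-1)q^i+k(q)\,d ,
\end{equation}
and this is equivalent to \eqref{eigen}.
\end{cor}

\begin{proof}
If $k+\tau^i$ is free, then $e_i(W(k))=k_i$, and $e_j(W(k))\geq k_j$ for all $j$. The first assertion thus follows from \eqref{step} and \eqref{incr} by induction on $k(1)$. Inequality \eqref{classineq} says that $\Psi(k)\geq0$, and the equivalence is Lemma \ref{zeta}(i).
\end{proof}

By Lemma \ref{moore}, the polynomial $1+\sigma_n$ is always free. This gives the following.

\begin{cor}\label{allones}
Every linear series satisfies $\sum_{r=1}^n(q^{n+1-r}-1)N_r\leq(q^{n+1}-1)d$.
\end{cor}

Replacing each $N_r$ by $N_1$ gives the bound that Homma \cite[Theorem 3.2]{Ho} proved for the rational points of a nondegenerate curve in $\PP^n$.

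\section{Bounds without classicality assumptions}

Order-sequences are hard to compute, so one would like to have \eqref{classineq} for every linear series. This is false in general (Example \ref{hermitian}). However, a failure of classicality makes some $e_j(W)$ large, and \eqref{step} then gives a better estimate at a neighboring Frobenius image. This makes up for most of the loss.

For $s\geq1$ and a real number $\lambda\geq0$, put
\[
F(a)=\Psi(a+\sigma_s)+(a-1)\lambda,\qquad y_b=N_1+\cdots+N_s-\lambda-d-b(2g-2).
\]
By \eqref{incr}, $F(b+1)=F(b)-y_b$. Hence, for $1\leq\ell\leq a$,
\begin{equation}\label{tail}
F(a)\geq\Psi(\ell+\sigma_s)-\sum_{b=\ell}^{a-1}y_b .
\end{equation}

\begin{thm}\label{uncond}
Let $\D$ be any linear series. Write $n+1=a+s$ with $s\geq1$ and $1\leq a\leq p$, and put $\lambda=\max\{N_1,\ldots,N_s\}-\frac pqN_1$. Then
\[
\sum_{r=1}^s\Big(a+\sum_{i=1}^{s-r}q^i\Big)N_r-(a-1)\lambda\leq a(a-1)(g-1)+(q^s+\cdots+q+a)d .
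\]
\end{thm}

\begin{proof}
The assertion is $F(a)\geq0$, so we may assume that $\Psi(a+\sigma_s)<0$. Then $a+\sigma_s$ is not free. Also $g\geq2$ by Lemma \ref{zeta}(ii), so the $y_b$ decrease. Let $\ell$ be the largest integer such that $\ell+\sigma_s$ is free. By Lemma \ref{moore}, $1\leq\ell<a$. Since $\Psi(\ell+\sigma_s)\geq0$ and $a\leq p$, it suffices by \eqref{tail} to prove that
\begin{equation}\label{goal}
\Psi(\ell+\sigma_s)\geq(p-\ell)y_\ell .
\end{equation}

Let $r\in\{0,\ldots,s\}$ be least such that $\ell+1+\sigma_r$ is not free. Put
\[
W=W(\ell+\sigma_s),\qquad U=W(\ell+\sigma_r)=W(\ell+1+\sigma_r).
\]
Both spaces are proper, and $e_0(U)\geq p$ by Proposition \ref{jump}. We have $h(U)\leq\Psi(\ell+\sigma_r)$. Adjoin $\phi^{[r+1]},\ldots,\phi^{[s]}$ to $U$ one at a time. At each step, \eqref{step} holds with $e_0\geq p$, while \eqref{incr} has $k_0=\ell$. Therefore
\begin{equation}\label{gain}
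\Psi(\ell+\sigma_s)\geq h(W)+(p-\ell)(N_{r+1}+\cdots+N_s).
\end{equation}
If $r=0$, this implies \eqref{goal}.

Suppose that $r\geq1$. The polynomial $\ell+1+\sigma_{r-1}$ is free, so comparing dimensions gives $U=W(\ell+1+\sigma_{r-1})$. By Lemma \ref{moore}, the space $U+\cdots+U^{[s-r+1]}$ has dimension at least $\ell+s+1>\dim W$. Let $i$ be least such that $U^{[i]}\not\subseteq W$; then $1\leq i\leq s-r+1$.

From $U^{[i-1]}\subseteq W$ we get $e_{i-1}(W)\geq p$. The space $U^{[i]}$ is spanned by $\phi_{i,0},\ldots,\phi_{i,\ell}$ and by $\phi^{[i+1]},\ldots,\phi^{[i+r-1]}$. The latter vectors lie in $W$, because $i+r-1\leq s$. Hence $e_i(W)\leq\ell$. Now \eqref{step} gives $h(W)\geq q^i\xi$, where
\[
\xi=\frac pqN_1+\sum_{j=1}^{r-1}N_j-d-\ell(2g-2).
\]
Since $h(W)\geq0$ and $q^i\geq p-\ell$, we have $h(W)\geq(p-\ell)\xi$. Finally, $\xi+N_{r+1}+\cdots+N_s\geq y_\ell$, so \eqref{gain} gives \eqref{goal}.
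\end{proof}

For one or two Frobenius maps, the restriction on the dimension can be removed.

\begin{thm}\label{prime}
Let $\xx$ be defined over the prime field $\F_p$. Every linear series of dimension $n\geq1$ and degree $d$ satisfies
\begin{equation}\label{prime1}
nN_1\leq n(n-1)(g-1)+(p+n)d .
\end{equation}
If $n\geq2$, it also satisfies
\begin{equation}\label{prime2}
(p+2n-3)N_1+N_2\leq(n-1)(n-2)(g-1)+(p^2+p+n-1)d .
\end{equation}
\end{thm}

\begin{proof}
Take $s\in\{1,2\}$, $a=n+1-s$ and $\lambda=N_s-N_1$. The two assertions are $F(a)\geq0$, and $y_b=sN_1-d-b(2g-2)$. Suppose that $F(a)<0$. By Theorem \ref{uncond}, $a>p$, so $n\geq p+s$. Lemma \ref{zeta}(ii) gives $d\geq2(p+s)$ and $g\geq n+1\geq4$.

Theorem \ref{uncond}, applied to a subseries of dimension $p+s-1$, gives $F(p)\geq0$. Since the $y_b$ decrease, it follows that $y_p>0$. Thus
\[
sN_1>2(p+s)+p(2g-2)=2pg+2s\geq s(pg+2),
\]
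which contradicts Lemma \ref{zeta}(iii).
\end{proof}

With $N_2$ replaced by $N_1$, inequality \eqref{prime2} is exactly the bound on $N_1$ that \eqref{classineq} gives for $k=n-1+\tau+\tau^2$. So over a prime field, that bound needs no classicality either.

\begin{thm}\label{anyq}
For every $q$, inequality \eqref{allq} holds for every linear series of dimension $n\geq2$.
\end{thm}

\begin{proof}
Take $s=2$, $a=n-1$ and $\lambda=N_2$. The assertion is $F(a)\geq0$, and $y_b=N_1-d-b(2g-2)$. Suppose that $F(a)<0$. Passing to a subseries, we may assume that $a$ is the least positive integer with this property. By Corollary \ref{allones}, $a\geq2$. Put $c=a-1$, so that $y_c>0$.

Lemma \ref{zeta}(ii) gives $2c+4\leq d\leq2g-2$. Hence $g>c$ and
\[
2cg+4\leq d+c(2g-2)<N_1\leq q+1+2g\sqrt q\leq q+1+g(c+q/c).
\]
It follows that $(c^2-q)g<cq$, and so
\begin{equation}\label{small}
c^2<2q,\qquad c\leq q .
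\end{equation}

Let $\ell$ be the largest integer such that $\ell+\sigma_2$ is free; then $1\leq\ell\leq c$. Put
\[
U=W(\ell+\tau),\quad W=W(\ell+\sigma_2),\quad e=e_0(U)\geq\ell,\quad e_i=e_i(W).
\]
Adjoining $\phi^{[2]}$ to $U$ gives, as in \eqref{gain}, $\Psi(\ell+\sigma_2)\geq h(W)+(e-\ell)N_2$. Since $y_b\leq N_2$, \eqref{tail} shows that $e\leq c$ and
\begin{equation}\label{contra}
h(W)<y_e+\cdots+y_c .
\end{equation}
This sum has at most $c$ terms, and $N_1\geq y_1>\cdots>y_c>0$. On the other hand, $e_2\geq1$, so \eqref{step} with $i=1$ and $i=0$ gives
\[
h(W)\geq q\,y_{e_1},\qquad h(W)\geq e_1N_1+y_{e_0}.
\]
Each of the following cases contradicts \eqref{contra}.
\begin{enumerate}[1)]
\item If $e_1\leq e$, then $h(W)\geq qy_e\geq cy_e$.
\item If $e_1<c$, then \eqref{small} gives
\[
h(W)\geq q(y_c+2g-2)\geq cy_c+c(c-1)(g-1)=y_1+\cdots+y_c .
\]
\item Suppose that $e_1>e$ and $e_1\geq c$. The space $U'=W(e+1+\tau)=U+K\phi_{0,e}$ has dimension $\ell+2=\dim W$, and $U'^{[1]}\subseteq W$. Thus $W=U'^{[1]}$, and Lemma \ref{moore} gives $U'\neq W$. Hence $e_0=e$, and $h(W)\geq cN_1+y_e>cN_1$.\qedhere
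\end{enumerate}
\end{proof}

\begin{rem}
Two questions remain open. We do not know whether the condition $a\leq p$ can be dropped from Theorem \ref{uncond} in general. Nor do we know whether, over a prime field, \eqref{classineq} with each $N_r$ replaced by $N_1$ holds for every $k$ and every linear series.
\end{rem}

\section{Examples}

\begin{ex}
Let $\xx=\PP^1$ and $\phi=(1,x,\ldots,x^n)$. A nonzero polynomial over $K$ of degree at most $n$ has at most $n$ roots, counted with multiplicity, among the distinct elements $x^{q^i}$. So every $k$ with $k(1)=n+1$ is free. Both sides of \eqref{eigen} vanish. Thus \eqref{classineq} is attained for every $q$, $n$ and $k$.
\end{ex}

\begin{ex}\label{fermat}
Equality also occurs in large genus, with any number of Frobenius maps. Let $2\leq n<q$, let $\gamma_0,\ldots,\gamma_n\in\fq$ be distinct, and let $\delta\geq 2$ be prime to $p$. Define $\mathcal F_\delta\subset\PP^n$ by the condition that $(x_0^\delta:\cdots:x_n^\delta)$ lies on the line
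\[
\{(t_0+\gamma_0t_1:\cdots:t_0+\gamma_nt_1)\ |\ (t_0:t_1)\in\PP^1\}.
\]
At most one coordinate vanishes at any point of this line. By the Jacobian criterion, $\mathcal F_\delta$ is a smooth complete intersection of $n-1$ hypersurfaces of degree $\delta$. It is therefore geometrically irreducible and nondegenerate, with
\[
d=\delta^{n-1},\qquad 2g-2=\big((n-1)\delta-n-1\big)d .
\]

Take $\delta=q-1$. The curve contains all points with coordinates in $\fq^*$, so $N_r\geq(q-1)d$ for all $r$. At $P=(1:\cdots:1)$ it has the parametrization
\[
x_i=(1+\gamma_it)^{1/(q-1)}\equiv(1+\gamma_it)^{-1}\pmod{t^q}.
\]
By Vandermonde's determinant, the orders at $P$ are $0,1,\ldots,n$. Proposition \ref{rational} then shows that $k=2+\sigma_{n-1}$ is free, and \eqref{classineq} reads
\[
\sum_{r=1}^{n-1}\Big(1+\frac{q^{n-r}-1}{q-1}\Big)N_r\leq\big(q+\cdots+q^{n-1}+(n-1)(q-2)\big)d .
\]
The values $N_r=(q-1)d$ already give equality. So the bound is attained, and it proves that $N_1=\cdots=N_{n-1}=(q-1)^n$. For $q=p$, the cases $n=2$ and $n=3$ attain \eqref{prime1} and \eqref{prime2}, respectively.
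\end{ex}

\begin{ex}\label{hermitian}
Now take $\delta=q+1$. The line has $q-n$ points over $\fq$ with no zero coordinate. Above each of them lie $(q+1)^n$ points of $\mathcal F_{q+1}(\F_{q^2})$, so $N_2\geq(q-n)(q+1)d$. For fixed $n$ and $q\to\infty$, the right side of \eqref{allq} is $(q^2+O(q))d$.

Hence the coefficient of $N_2$ in \eqref{allq} and \eqref{prime2} cannot be replaced by a constant larger than $1$. In particular, for $n\geq3$ and $k=n-1+\tau+\tau^2$, classicality cannot be dropped from \eqref{classineq}, even over prime fields. Regarded over $\F_{q^2}$, the same curves violate \eqref{sv} for each $n\geq2$ and large $q$. So \eqref{prime1} does not extend to all finite fields.
\end{ex}

\begin{ex}
Let $q=2q_0^2\geq8$ be a power of $2$, and let $\xx$ be the Suzuki curve
\[
y^q-y=x^{q_0}(x^q-x).
\]
We use the following facts from \cite[\S3]{FT}. The curve has $g=q_0(q-1)$ and $N_1=q^2+1$, and $\alpha_j^2+2q_0\alpha_j+q=0$ for all $j$. It carries a linear series with $n=4$ and $d=q+2q_0+1$ that contains $qP+2q_0\Phi(P)+\Phi^2(P)$ for every $P$. The orders of this series are $0,1,q_0,2q_0,q$, and its $\fq$-Frobenius orders are $0,q_0,2q_0,q$.

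Let $m\geq3$ and $w=(1,0,0,0,m)$. Then $W_4=W(q)$ is the generic osculating hyperplane, so the sequence $(e_j(W_4))$ is $(q,2q_0,1,0,\ldots)$. Hence $\eta=(0,0,q_0,2q_0,0)$ and $T_w=T_{1,m}$. Theorem \ref{main} gives
\[
3N_1+qN_m+2q_0qN_{m-1}+q^2N_{m-2}\leq3q_0(2g-2)+(q^m+q+3)d .
\]
This is an equality. Indeed, $N_1=q_0(2g-2)+d$, and by \eqref{weil} the other three terms on the left add up to $(q^m+q)d$. Therefore
\[
T_{1,m}=3Z_1+qZ_m+2q_0qZ_{m-1}+q^2Z_{m-2}.
\]
The coefficients $A=3$ and $B=q$ of Corollary \ref{two} are thus exact. For the same divisor, \cite[Theorem 4.4]{AB} guarantees only the weight $q$ for the points of degree $m-1$, and \eqref{ab} has no term in $N_{m-2}$.
\end{ex}

\end{document}
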